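\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\N}{\mathbb{N}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{On Cuttings in Free Completely Iterative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek proved that the free algebra and the free completely iterative
algebra of a finitary set functor, ordered by cutting, have a common
conservative completion, and that solutions of recursive equations are
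joins of canonical approximate solutions.

We give a short, self-contained proof. The cutting maps satisfy a
one-line recursion, which yields the approximate solutions and the
comparison with trees by one induction each. The completion comes from
an elementary fact about sequences of idempotent maps. No transfinite
chain is used, and nothing is transferred from polynomial functors.
\end{abstract}

\maketitle

\section{Introduction}

An infinite tree is determined by its finite cuttings, and a recursive
specification of the tree allows one to compute them one after another.
Ad\'amek \cite{A20} extended this picture to the free completely
iterative algebras, in the sense of Milius \cite{M}, of an arbitrary
finitary set functor $F$. Let $\varphi\colon F(\mu F)\to\mu F$ be the
initial algebra and $\tau\colon\nu F\to F(\nu F)$ the terminal
coalgebra. Once an element of $F\emptyset$ is chosen, the following hold:
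\begin{enumerate}
\item[(a)] the order which $\nu F$ receives from the cutting of trees
is the order it inherits from the cpo $F^\omega1=\lim F^n1$;
\item[(b)] $\mu F$ and $\nu F$ have a common conservative completion,
which is $\nu F$ itself if $F$ is bicontinuous;
\item[(c)] $\tau$ is the only continuous extension of $\varphi^{-1}$;
\item[(d)] the solution of every recursive equation in $\nu F$ is the
join of an $\omega$-chain of approximate solutions in $\mu F$.
\end{enumerate}
Parts (a)--(c) are Theorem 4.15 and Corollary 4.16 of \cite{A20}, and
(d) is Theorem 6.3; we use the numbering of the arXiv version. The
results about free algebras follow by passing to $F(-)+Y$.

We prove all of these statements. The definition of approximate
solutions printed in \cite{A20} has one index too low, and (d) is false
unless it is corrected, see Remark~\ref{R:index}.

Our proof rests on two observations. The first is that the cutting maps
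$\partial_n\colon\nu F\to\mu F$ of every finitary functor obey the
recursion
\[
\partial_{n+1}=\varphi\cdot F\partial_n\cdot\tau\,.
\]
This is the rule by which trees are cut, which gives (a). It is also the
rule by which approximate solutions are computed, which gives (d). The
second observation is that the sets $F^n1$ form an increasing sequence
of retracts of $F^\omega1$ with union $\mu F$. From this alone it
follows that $F^\omega1$ is a conservative completion of \emph{every}
poset between $\mu F$ and $F^\omega1$. This gives (b) and (c).

We take for granted only the standard existence results for $\mu F$,
$\nu F$ and free completely iterative algebras. They are stated in
Notation~\ref{N:main} and Theorem~\ref{T:M}.

\vskip 2mm
\textbf{Related Work.}
The order of $F^\omega1$ and its completeness are due to Ad\'amek
\cite{A02}, following Barr's metric version \cite{B}. The proof in
\cite{A20} builds on that result, on Worrell's construction of $\nu F$
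in $\omega+\omega$ steps \cite{W}, and on the description of $\nu F$ as
a quotient of a coalgebra of trees \cite{AM}. It compares the
initial-algebra and terminal-coalgebra chains of $F$ with those of a
polynomial functor, replaces $F$ by a functor preserving inclusions, and
obtains (d) by lifting equations to trees. The completion theorem is
also proved in \cite[Theorem 5.5]{A21}, a paper which treats the wider
class of precontinuous functors. There $\nu F$ is again embedded into
$F^\omega1$ by means of the transfinite chain. Our proof needs none of
these tools.

Several ingredients are known. Proposition~\ref{P:order} is a special
case of the theory of algebraic cpos \cite{AJ}, and its extension
formula is the one used in \cite{A20}. Lemma~\ref{L:mono} and the
finiteness argument behind it are Worrell's \cite{W}. The recursion for
$\partial_n$ is that of the approximate homomorphisms of
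\cite[Definition 6.4]{A20}, taken for the coalgebra $\nu F$ itself. It
is familiar in functional programming from the approximation lemma
\cite{HG}. Our contribution is the short route through these
ingredients, and we prove each of them in the form needed.

\section{Cutting Systems}

We begin with trees and extract the two properties of cutting that
matter for the order.

\begin{example}\label{E:tree}
A finitary signature $\Sigma$ defines the functor
$H_\Sigma X=\coprod_{j\in\N}\Sigma_j\times X^j$. Its terminal coalgebra
$\nu H_\Sigma$ consists of all $\Sigma$-trees, and the structure $\tau'$
splits a tree into its root label and its maximal proper subtrees. Fix
$p'\in\Sigma_0$, and let $c_n$ replace every subtree rooted at depth $n$
by $p'$. Then $c_0$ is constant with value $p'$, and
$c_{n+1}\,\sigma(s_1,\dots,s_j)=\sigma(c_ns_1,\dots,c_ns_j)$. That is,
\begin{equation}\label{eq:tree}
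\tau'\cdot c_{n+1}=H_\Sigma c_n\cdot\tau'\,.
\end{equation}
\end{example}

\begin{definition}
A \emph{cutting system} on a set $L$ is a sequence of maps
$r_n\colon L\to L$ ($n\in\N$) such that
\begin{enumerate}
\item[(C1)] $r_n\cdot r_k=r_{\min(n,k)}$, and
\item[(C2)] whenever $x_n\in L$ satisfy $r_nx_{n+1}=x_n$ for all $n$,
there is a unique $x\in L$ with $r_nx=x_n$ for all $n$.
\end{enumerate}
The elements $r_ny$ are the \emph{cuttings} of $y$. We write
$x\sqsubseteq y$ if $x=y$ or $x$ is a cutting of $y$.
\end{definition}

\begin{remark}
Directed sets are nonempty, and a \emph{cpo} is a poset in which they
all have joins. A monotone map is \emph{continuous} if it preserves
those directed joins that exist. A cpo $L$ is a \emph{conservative
completion} of a subposet $P$ if the inclusion is continuous and every
continuous map from $P$ to a cpo has exactly one continuous extension
to~$L$.
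\end{remark}

\begin{prop}\label{P:order}
Let $(r_n)$ be a cutting system on $L$.
\begin{enumerate}
\item[(a)] $(L,\sqsubseteq)$ is a cpo, and every $x$ is the join of the
chain $r_0x\sqsubseteq r_1x\sqsubseteq\cdots$.
\item[(b)] The inclusion of every subposet of $L$ is continuous.
\item[(c)] $L$ is a conservative completion of every subposet $P$
containing all cuttings.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (C1), $\sqsubseteq$ is transitive and
$r_nx\sqsubseteq r_{n+1}x\sqsubseteq x$. The maps $r_n$ are commuting
idempotents, hence monotone. For antisymmetry, let $x=r_ny$ and
$y=r_kx$. Then $x=r_nr_kx=r_kr_nx=r_kx=y$.

\vskip 1mm
(2) Let $D\subseteq L$ be directed. The only elements below $r_nd$ are
$r_0d,\dots,r_nd$. So strictly increasing sequences in the directed set
$r_n[D]$ have at most $n+1$ terms, and $r_n[D]$ has a greatest element
$x_n$. As $r_n$ is monotone and maps $r_{n+1}[D]$ onto $r_n[D]$, we have
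$r_nx_{n+1}=x_n$. By (C2) there is a unique $x$ with
\begin{equation}\label{eq:max}
r_nx=\max r_n[D]\qquad(n\in\N)\,.
\end{equation}

If $D$ has a greatest element, that element satisfies \eqref{eq:max} and
so equals $x$. If not, we claim that $x$ is the \emph{only} upper bound
of $D$. Each $d\in D$ lies strictly below some element, so $d=r_kd$ for
some $k$, and $d\sqsubseteq r_kx\sqsubseteq x$ by \eqref{eq:max}. Now
let $y$ be any upper bound. Then $y\notin D$, so $D$ is an infinite set
of cuttings of $y$. Given $n$, it thus contains some $r_ky$ with
$k\geq n$. Hence $r_ny=r_nr_ky$ belongs to $r_n[D]$, and it is an upper
bound of that set. So $y$ satisfies \eqref{eq:max}, and $y=x$.

In both cases $x=\bigsqcup D$, and a join of $D$ in any subposet must be
$x$. Moreover, every $z\in L$ satisfies \eqref{eq:max} for
$D=\{r_kz\mid k\in\N\}$. This proves (a) and (b).

\vskip 1mm
(3) Let $f$ be a continuous map from $P$ to a cpo. By (a), a continuous
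extension can only be
\[
\bar f(x)=\bigsqcup_n f(r_nx)\,.
\]
This map is monotone. It extends $f$, because each $x\in P$ is the join
of its cuttings in $P$ too. And for directed $D\subseteq L$ we get from
\eqref{eq:max}
\[
\bar f\Big(\bigsqcup D\Big)=\bigsqcup_n f\big(\max r_n[D]\big)
=\bigsqcup_n\bigsqcup_{d\in D}f(r_nd)=\bigsqcup_{d\in D}\bar f(d)\,.
\qedhere
\]
\end{proof}

\section{The Cutting System of $F^\omega1$}\label{sec3}

Here and in the next section, $F$ is a finitary set functor and
$p\colon1\to F0$ is a chosen element, where $0=\emptyset$. We call $F$
\emph{bicontinuous} if in addition it preserves limits of
$\omega^{\op}$-chains. The unique maps $0\to F0$, $F1\to1$ and $0\to1$
are denoted by $i$, $t$ and $u$, respectively.

\begin{notation}\label{N:main}
(1) The initial algebra $\mu F$ is the colimit of the chain
$F^ni\colon F^n0\to F^{n+1}0$, and the colimit maps
$i_n\colon F^n0\to\mu F$ satisfy $i_{n+1}=\varphi\cdot Fi_n$, see
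\cite{A74}. A terminal coalgebra $\nu F$ exists, see \cite{B}. By
Lambek's lemma $\varphi$ and $\tau$ are invertible. The coalgebra
homomorphism $m\colon(\mu F,\varphi^{-1})\to(\nu F,\tau)$ satisfies
\begin{equation}\label{eq:m}
\tau\cdot m\cdot\varphi=Fm\,.
\end{equation}

(2) The chain $F^nt\colon F^{n+1}1\to F^n1$ has the limit
$t_n\colon F^\omega1\to F^n1$. Define $v_n\colon\nu F\to F^n1$ by
$v_{n+1}=Fv_n\cdot\tau$, with $v_0$ the unique map. By induction
$F^nt\cdot v_{n+1}=v_n$, so there is a map
\[
v\colon\nu F\to F^\omega1\quad\text{with}\quad t_n\cdot v=v_n\,.
\]

(3) Put $\bot=i_1(p)\in\mu F$ and
\begin{align*}
w_n&=i_{n+1}\cdot F^np\colon F^n1\to\mu F\,,\\
\partial_n&=w_n\cdot v_n\colon\nu F\to\mu F\,,\\
r_n&=v\cdot m\cdot w_n\cdot t_n\colon F^\omega1\to F^\omega1\,.
\end{align*}
\end{notation}

\begin{lemma}\label{L:rec}
The map $\partial_0$ is constant with value $\bot$, and for all $n$ we
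have
\begin{gather}
\partial_{n+1}=\varphi\cdot F\partial_n\cdot\tau\,,\label{eq:rec}\\
v_n\cdot m\cdot w_n=\id\,,\label{eq:split}\\
\im i_n\subseteq\im w_n\subseteq\im i_{n+1}\,.\label{eq:nest}
\end{gather}
\end{lemma}

\begin{proof}
The claim about $\partial_0$ is clear. From $i_{n+2}=\varphi\cdot
Fi_{n+1}$ we get $w_{n+1}=\varphi\cdot Fw_n$, whence \eqref{eq:rec}.
Equation \eqref{eq:split} is trivial for $n=0$, and by \eqref{eq:m}
\[
v_{n+1}\cdot m\cdot w_{n+1}
=Fv_n\cdot\tau\cdot m\cdot\varphi\cdot Fw_n=F(v_n\cdot m\cdot w_n)\,.
\]
Finally, $p\cdot u=i$ gives $w_n\cdot F^nu=i_{n+1}\cdot F^ni=i_n$,
whence \eqref{eq:nest}.
\end{proof}

\begin{prop}\label{P:cut}
The maps $r_n$ form a cutting system on $F^\omega1$. The map $v\cdot m$
is injective, and its image is the set of all cuttings.
\end{prop}

\begin{proof}
Put $s_n=v\cdot m\cdot w_n$. Then $r_n=s_n\cdot t_n$, and
$t_n\cdot s_n=\id$ by \eqref{eq:split}. By \eqref{eq:nest} the sets
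$\im w_n$ increase and have union $\mu F$. So the sets
$\im r_n=\im s_n$ increase and have union $\im(v\cdot m)$. Any two
elements of $\mu F$ lie in some $\im w_n$, and $s_n$ is injective, so
$v\cdot m$ is injective.

(C1) Let $k\leq n$. Since $r_n$ fixes every element of
$\im s_n\supseteq\im r_k$, we have $r_n\cdot r_k=r_k$. Since
$t_n\cdot r_n=t_n$ and $r_k$ factors through $t_n$, we have
$r_k\cdot r_n=r_k$.

(C2) If $r_nx_{n+1}=x_n$ for all $n$, then $t_nx_n=t_nx_{n+1}$, so the
elements $t_nx_n\in F^n1$ are compatible. Hence there is a unique $x$
with $t_nx=t_nx_n$ for all $n$. As $s_n$ is injective, this equation is
equivalent to $r_nx=r_nx_n$, and $r_nx_n=x_n$.
\end{proof}

\begin{lemma}\label{L:mono}
The map $v$ is injective. If $F$ is bicontinuous, it is bijective.
\end{lemma}

\begin{proof}
(1) Suppose $vx=vy$. Since $F$ is finitary, there is a finite subset
$j\colon S\hookrightarrow\nu F$ with $\tau x,\tau y\in\im Fj$. Choose
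$n$ such that $t_n$ is injective on the finite set $v[S]$. As
$F^\omega1\neq\emptyset$, there is $g\colon F^n1\to F^\omega1$ with
$v\cdot j=g\cdot v_n\cdot j$. Thus $Fv$ and $Fg\cdot Fv_n$ agree on
$\im Fj$, and
\[
Fv(\tau x)=Fg(v_{n+1}x)=Fg(v_{n+1}y)=Fv(\tau y)\,.
\]
Consequently, $Fv\cdot\tau=\lambda\cdot v$ for some map $\lambda$ from
$F^\omega1$ to the nonempty set $F(F^\omega1)$. So $v$ is a coalgebra
homomorphism whose domain is terminal, and the homomorphism in the
opposite direction is a left inverse of $v$.

\vskip 1mm
(2) If $F$ is bicontinuous, then $(Ft_n)$ is a limit cone, so there is
a coalgebra structure $\lambda'$ on $F^\omega1$ with
$Ft_n\cdot\lambda'=t_{n+1}$. Its homomorphism $h$ to $\nu F$ satisfies
$v_{n+1}\cdot h=F(v_n\cdot h)\cdot\lambda'$. By induction
$v_n\cdot h=t_n$ for all $n$, that is, $v\cdot h=\id$.
\end{proof}

From now on we use $m$ and $v$ to regard
\[
\mu F\subseteq\nu F\subseteq F^\omega1
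\]
as subposets. Since $r_n\cdot v=v\cdot m\cdot\partial_n$, the map
$\partial_n$ is the restriction of $r_n$. So $\bot$ is the least
element, and Proposition~\ref{P:order}(a) gives
\begin{equation}\label{eq:join}
x=\bigsqcup_n\partial_nx\qquad\text{for all $x\in\nu F$.}
\end{equation}

\begin{remark}
These are the posets of \cite[Section 3]{A20}. Indeed,
$t_n\cdot v\cdot m\cdot i_n=v_n\cdot m\cdot w_n\cdot F^nu=F^nu$, which
is the property defining the map $\bar u$ there. So $v\cdot m=\bar u$,
and our $r_n$ are the maps $r_n$ of that paper. Its embedding of $\nu F$
is our $v$, because the connecting maps $F^{\omega+\omega}1\to F^n1$
satisfy the recursion defining $v_n$.
\end{remark}

\section{The Completion Theorem}

Trees enter only now, because one part of the theorem speaks about them.

\begin{definition}
Let $\varepsilon\colon H_\Sigma\to F$ be a \emph{presentation}, i.e., a
natural transformation with surjective components. Choose
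$p'\in\Sigma_0$ with $\varepsilon_0(p')=p$, and let $c_n$ be as in
Example~\ref{E:tree}. Let $q\colon\nu H_\Sigma\to\nu F$ be the unique
map with
\begin{equation}\label{eq:q}
\tau\cdot q=Fq\cdot\varepsilon\cdot\tau'\,.
\end{equation}
The \emph{order by cutting} on $\nu F$ is defined as follows: $x\leq y$
iff $x=y$, or $y=q(s)$ and $x=q(c_ns)$ for some tree $s$ and some $n$.
\end{definition}

This is \cite[Definition 4.10]{A20}, where $q$ is called $\hat k$ and
$q(s)$ is written as a congruence class $[s]$. As in that paper,
$F(\mu F)$ and $F(\nu F)$ are ordered so that $\varphi$ and $\tau$ are
isomorphisms of posets. By \eqref{eq:m}, $Fm$ then embeds $F(\mu F)$ as
a subposet of $F(\nu F)$.

\begin{theorem}\label{T:main}
Let $F$ be a finitary set functor with a chosen element of $F\emptyset$.
\begin{enumerate}
\item[(a)] For every presentation, the order by cutting is the order
which $\nu F$ inherits from $F^\omega1$.
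\item[(b)] The cpo $F^\omega1$ is a conservative completion of both
$\mu F$ and $\nu F$. If $F$ is bicontinuous, then $\nu F$ is a cpo and
a conservative completion of $\mu F$.
\item[(c)] The map $\tau$ is the only continuous extension of
$\varphi^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) It suffices to show that $q$ is surjective and that
$q\cdot c_n=m\cdot\partial_n\cdot q$. For surjectivity, choose $b$ with
$\varepsilon_{\nu F}\cdot b=\id$ (as in \cite[Lemma 4.9]{A20}). The
$H_\Sigma$-coalgebra $(\nu F,b\cdot\tau)$ has a homomorphism $g$ to
$\nu H_\Sigma$, and naturality gives
$\varepsilon\cdot\tau'\cdot g=Fg\cdot\tau$. So $q\cdot g$ is an
endomorphism of the terminal coalgebra, hence the identity.

We prove the equation by induction, after composing it with the
bijection $\tau$. For $n=0$ both sides are then constant, and their
value is the image of $p$ under $F(0\to\nu F)$. The induction step is
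\begin{align*}
\tau\cdot q\cdot c_{n+1}
&=F(q\cdot c_n)\cdot\varepsilon\cdot\tau'
&&\text{by \eqref{eq:q}, \eqref{eq:tree}, naturality}\\
&=F(m\cdot\partial_n)\cdot\tau\cdot q
&&\text{by induction and \eqref{eq:q}}\\
&=\tau\cdot m\cdot\partial_{n+1}\cdot q
&&\text{by \eqref{eq:m} and \eqref{eq:rec}.}
\end{align*}

(b) Both $\mu F$ and $\nu F$ contain all cuttings by
Proposition~\ref{P:cut}, so Proposition~\ref{P:order}(c) applies. If $F$
is bicontinuous, then $\nu F=F^\omega1$ by Lemma~\ref{L:mono}.

\vskip 1mm
(c) As an isomorphism of posets, $\tau$ is continuous. It extends
$\varphi^{-1}$ by \eqref{eq:m}. And by \eqref{eq:join} a continuous map
on $\nu F$ is determined by its values on $\mu F$.
\end{proof}

\section{Free Completely Iterative Algebras}

In this section $F$ is any finitary set functor, and $Y$ is a set with a
chosen element $p\in F\emptyset+Y$. Such a choice is possible for every
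$Y\neq\emptyset$. We put $G=F(-)+Y$.

\begin{definition}
A \emph{recursive equation} in an algebra $\alpha\colon FA\to A$ is a
map $e\colon X\to FX+A$. A \emph{solution} is a map
$e^\dagger\colon X\to A$ with
\[
e^\dagger=[\alpha\cdot Fe^\dagger,\id]\cdot e\,.
\]
\emph{Completely iterative} algebras are those in which each recursive
equation has exactly one solution.
\end{definition}

The free $F$-algebra on $Y$ is $\Phi Y=\mu G$. Its structure
$\psi_0\colon F(\Phi Y)\to\Phi Y$ is the left-hand component of the
structure of $\mu G$.

\begin{theorem}[Milius \cite{M}]\label{T:M}
Put $\Psi Y=\nu G$, and let $\psi\colon F(\Psi Y)\to\Psi Y$ be the
left-hand component of its inverted coalgebra structure. Then
$(\Psi Y,\psi)$ is the free completely iterative $F$-algebra on $Y$. In
particular, $(\nu F,\tau^{-1})$ is completely iterative.
\end{theorem}

The functor $G$ is finitary and $p\in G\emptyset$. So
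Section~\ref{sec3} provides posets $\Phi Y\subseteq\Psi Y$ and maps
$\partial_n\colon\Psi Y\to\Phi Y$. By Theorem~\ref{T:main}(a) their
order is that by cutting for every presentation $\varepsilon+\id_Y$ of
$G$. The sets $F(\Phi Y)$ and $F(\Psi Y)$ are ordered as subposets of
$G(\Phi Y)$ and $G(\Psi Y)$.

\begin{corollary}
The posets $\Phi Y$ and $\Psi Y$ have a common conservative completion,
which is $\Psi Y$ if $F$ is bicontinuous. In all cases $\psi$ is the
only continuous extension of $\psi_0$.
\end{corollary}

\begin{proof}
If $F$ is bicontinuous, so is $G$. Hence the first statement is
Theorem~\ref{T:main}(b) for $G$. The map $\psi$ is an embedding of
posets, so it is continuous by Proposition~\ref{P:order}(b). The
left-hand components of \eqref{eq:m} and \eqref{eq:rec} for $G$ give
\[
\psi\cdot Fm=m\cdot\psi_0\qquad\text{and}\qquad
\partial_{n+1}\cdot\psi=\psi_0\cdot F\partial_n\,.
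\]
By the first equation, $\psi$ extends $\psi_0$. By the second one and
\eqref{eq:join}, every $z\in F(\Psi Y)$ is the join of the chain
$F\partial_n(z)$, which lies in $F(\Phi Y)$. This yields uniqueness.
\end{proof}

\section{Solutions as Joins}

We return to a finitary set functor $F$ with a chosen element of
$F\emptyset$. Sets of maps into $\nu F$ are ordered pointwise.

\begin{definition}\label{D:appr}
The \emph{approximate solutions} $e^\dagger_n\colon X\to\mu F$ of a
recursive equation $e\colon X\to FX+\nu F$ are defined as follows:
$e^\dagger_0$ is constant with value $\bot$, and
\[
e^\dagger_{n+1}=[\varphi\cdot Fe^\dagger_n,\;\partial_{n+1}]\cdot e\,.
\]
\end{definition}

\begin{theorem}\label{T:appr}
The approximate solutions are the cuttings of the solution:
$e^\dagger_n=\partial_n\cdot e^\dagger$. Consequently, they form an
$\omega$-chain with join $e^\dagger$ in $(\nu F)^X$.
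\end{theorem}

\begin{proof}
The map $\partial_0\cdot e^\dagger$ is constant with value $\bot$, and
\begin{align*}
\partial_{n+1}\cdot e^\dagger
&=[\partial_{n+1}\cdot\tau^{-1}\cdot Fe^\dagger,\;\partial_{n+1}]\cdot e
&&\text{($e^\dagger$ is a solution)}\\
&=[\varphi\cdot F(\partial_n\cdot e^\dagger),\;\partial_{n+1}]\cdot e
&&\text{by \eqref{eq:rec}.}
\end{align*}
So the maps $\partial_n\cdot e^\dagger$ satisfy the recursion defining
$e^\dagger_n$. Now apply \eqref{eq:join}.
\end{proof}

\begin{corollary}\label{C:hom}
Given a coalgebra $\alpha\colon X\to FX$, let $h_0\colon X\to\mu F$ be
constant with value $\bot$, and put
$h_{n+1}=\varphi\cdot Fh_n\cdot\alpha$. Then $(h_n)$ is an
$\omega$-chain whose join is the homomorphism $h\colon X\to\nu F$.
\end{corollary}

Indeed, the equation $e=\operatorname{inl}\cdot\alpha$ has
$e^\dagger=h$ and $e^\dagger_n=h_n$.

\begin{corollary}
Let $F$ be any finitary set functor and let $p\in F\emptyset+Y$. The
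solution of a recursive equation $e\colon X\to FX+\Psi Y$ is the join of
the $\omega$-chain $e^\dagger_n\colon X\to\Phi Y$ given by
$e^\dagger_0=\bot$ and
$e^\dagger_{n+1}=[\psi_0\cdot Fe^\dagger_n,\partial_{n+1}]\cdot e$.
\end{corollary}

Indeed, the injection $FX\to GX$ turns $e$ into a recursive equation for
$G$ with the same solution, and the maps $e^\dagger_n$ are its
approximate solutions. So Theorem~\ref{T:appr} applies to $G$.

\begin{remark}\label{R:index}
In \cite[Definition 6.1]{A20} the formula for $e^\dagger_{n+1}$ contains
$\partial_n$ where Definition~\ref{D:appr} has $\partial_{n+1}$. This is
a misprint: Examples 5.9 and 6.2, on which the proof there is based,
require $\partial_{n+1}$.

With $\partial_n$ the theorem would be false. Let $F=H_\Sigma$, where
$\Sigma$ has constants $p$, $a$ and a binary symbol $\sigma$. On
$X=\{x,y,z\}$ put
\[
e(x)=\sigma(y,z)\in FX\,,\qquad e(y)=a\in\nu F\,,\qquad e(z)=a\in FX\,.
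\]
The printed rule gives $e^\dagger_1(y)=p$ and $e^\dagger_1(z)=a$, hence
$e^\dagger_2(x)=\sigma(p,a)$. But the only elements below
$e^\dagger(x)=\sigma(a,a)$ are $p$, $\sigma(p,p)$ and $\sigma(a,a)$.
\end{remark}

\section{Conclusions and Open Problems}

Apart from the existence of $\nu F$, the proof uses that $F$ is finitary
at two points: $\mu F$ is the union of the images of the maps $i_n$, and
$v$ is injective. The rest is the recursion \eqref{eq:rec} and the order
theory of cutting systems.

It is asked in \cite{A20} whether an analogous result holds for
accessible set functors. It cannot hold with the same $\omega$-chains.
For the countable power-set functor, take the familiar pair of trees: a
root with one branch of each finite length, and the same tree with an
infinite branch added. The two roots agree to every finite depth, so
each map $h_n$ of Corollary~\ref{C:hom} merges them. They are not
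bisimilar, so $h$ does not. Hence $h$ is not the pointwise join of the
maps $h_n$ in any order. We leave open whether transfinite cuttings
give a satisfactory substitute.

\end{document}
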